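\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\mathbf t}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}

\title[The singularities of KP solitons]{Sign variation in the Grassmannian and the singularities of KP solitons}
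\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kodama and Williams proved that the KP soliton $u_A$ attached to a point $A$ of the real Grassmannian $Gr_{k,n}$ is regular for all $(x,y,t)$ exactly when $A$ is totally non-negative. We extend their theorem from the existence of a singularity to its type, which is a partition. We show that $A$ contains a vector with at least $k+m-1$ sign changes if and only if a singularity whose first row has length at least $m$ is reached by the first $2m$ flows of the KP hierarchy, with all later times frozen at arbitrary values. A dual statement holds for columns. For each $k$, $n$, $m$ and each choice of spectral parameters, the exact number of flows required is $\min\{2m,\,2\lfloor (k+m)/2\rfloor,\,n-1\}$. The case $m=1$ is the regularity theorem at a single time, and the case $m=2$ characterizes the solitons whose real poles collide. Finally we prove that no other partition admits such a theorem, however many flows one allows.
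\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kadomtsev--Petviashvili (KP) equation \cite{KP},
\[
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0,
\]
is the first member of a hierarchy of commuting flows, with times $t_1=x$, $t_2=y$, $t_3=t$, $t_4,\dots$. In Sato's description \cite{Sato}, these flows move a point around a Grassmannian. The soliton solutions form a finite-dimensional part of this picture: real numbers $\kappa_1<\dots<\kappa_n$ and a point $A$ of the real Grassmannian $Gr_{k,n}$ determine a Wronskian $\tau_A$, and with it a solution $u_A=2\partial_x^2\ln\tau_A$. This solution is singular at the real zeros of $\tau_A$.

If $A$ is totally non-negative then $\tau_A$ has no real zeros. The converse is elementary when all the times of the hierarchy may vary \cite{BPPP}. It is much harder when the number of times stays bounded while $n$ grows. Kodama and Williams \cite[Theorem 12.1]{KW}, working with generic $\kappa_j$, used the Deodhar decomposition to prove it for the three times $(x,y,t)$; in fact they only need regularity for all $t\ll0$. Boiti, Pempinelli and Pogrebkov \cite{BPP1} raised the question of regularity in the $xy$-plane alone. For singular solitons, Casian and Kodama \cite{CK2} related blow-ups of the KP flow to the cohomology of $Gr_{k,n}$, and Huang \cite{Huang} recently found the Go-diagrams of singular combinations of regular solitons.

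The regularity theorem puts all points outside the totally non-negative part into one class. However, both of its sides have natural refinements. On the side of the Grassmannian, let the \emph{excess} $\ex(A)$ be the largest number of sign changes of a vector in $A$, minus $k-1$. By a theorem of Gantmacher and Krein \cite{GK}, the excess is zero exactly when $A$ is totally non-negative, and its higher values were studied by Karp \cite{Karp}. On the side of the solution, each singular point has a \emph{type}, a partition $\lambda$ recording which stratum of Sato's Grassmannian the flow has reached \cite{SW,AvM}. There $u_A$ behaves like $-2|\lambda|/(x-x_0)^2$. The goal of this paper is to match these two refinements, using as few flows as possible.

Our main result (Theorem \ref{th:main}) says that $\ex(A)\ge m$ if and only if $u_A$ reaches a singularity with $\lambda_1\ge m$ under the first
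\begin{equation}\label{eq:d}
d(k,n,m)=\min\Big\{2m,\ 2\Big\lfloor\frac{k+m}{2}\Big\rfloor,\ n-1\Big\}
\end{equation}
flows, whatever values are given to the remaining times. No genericity of $A$ or of the $\kappa_j$ is assumed. The number \eqref{eq:d} is optimal for every $k$, $n$, $m$ and $\kappa$, and there is a dual statement for the first column of $\lambda$. For $m=1$ we find that regularity at one time $t$ already forces total non-negativity. For $m=2$ we obtain a sign criterion for the collision of real poles. It is governed by four flows, and the three variables of the KP equation are not enough.

One may then ask for the same kind of theorem for an arbitrary partition $\mu$: if a type containing $\mu$ occurs somewhere in the hierarchy, must it be reached by a number of flows that depends only on $\mu$? We show that the answer is negative whenever $\mu$ is neither a row nor a column (Theorem \ref{th:other}). Likewise, the presence of a real zero of $\tau_A$ of multiplicity at least $M$ is decided by boundedly many flows only for $M\le2$.

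We do not use contour plots. The main step is a local statement: a singularity with $\lambda_1\ge m$ cannot be removed by a small real perturbation, provided that $d(k,n,m)$ times may be adjusted. We prove this by induction on $|\lambda|$, rescaling to a nilpotent flow. The approximation of such flows by nilpotent ones near a singular point is a familiar device; see \cite{SW,CK1,KX}. The global theorem follows because the Grassmannian is compact and the flows commute.

The paper is organized in the following way. Section \ref{sec:Gr} collects facts on sign variation and torus orbits, and Section \ref{sec:soliton} defines solitons and the types of their singularities. Section \ref{sec:persist} proves the local statement (Theorem \ref{th:persist}). In Section \ref{sec:main} we prove the main theorem, including its optimality. Section \ref{sec:other} treats all the remaining types.

\section{Background on the Grassmannian}\label{sec:Gr}

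Let $1\le k<n$. We regard a point $A\in Gr_{k,n}$ as a $k$-dimensional subspace of $\R^n$, and write $\Delta_I(A)$ for its Pl\"ucker coordinates. It lies in the totally non-negative part $(Gr_{k,n})_{\ge0}$ if all nonzero $\Delta_I(A)$ have the same sign.

\subsection{Sign variation}
For a nonzero $v\in\R^n$, let $\var(v)$ be the number of sign changes in $v_1,\dots,v_n$ after the zeros are deleted. Put $\alt(v)=(v_1,-v_2,v_3,\dots)$.

\begin{definition}
The \emph{excess} and the \emph{dual excess} of $A\in Gr_{k,n}$ are
\[
\ex(A)=\max_{0\ne v\in A}\var(v)-(\dim A-1),\qquad \ex^*(A)=\ex(\alt(A^\perp)).
\]
\end{definition}

We have $0\le\ex(A)\le n-k$ and $0\le\ex^*(A)\le k$. Karp \cite{Karp} explains how to compute the excess from Pl\"ucker coordinates. The next theorem was also found by Schoenberg and Whitney; see \cite[Theorem 1.1]{Karp}.

\begin{theorem}[{\cite[Chapter V]{GK}}]\label{th:GK}
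We have $A\in(Gr_{k,n})_{\ge0}$ if and only if $\ex(A)=0$.
\end{theorem}

\subsection{Torus orbits}\label{sec:torus}
Let $T$ be the group of $n\times n$ diagonal matrices with positive diagonal entries. We recall some standard properties of its orbits, cf.\ \cite{GGMS}.

The functions $\ln|\Delta_I/\Delta_{I'}|$, formed from the Pl\"ucker coordinates that are nonzero at $A$, identify $TA$ with an affine space of dimension at most $n-1$. The group $T$ acts on it by translations. The set $\partial A=\overline{TA}\setminus TA$ consists of the points of the closure where some further Pl\"ucker coordinate vanishes. It is compact, and is a union of orbits of dimension less than $\dim TA$.

We say that $W$ \emph{splits along} a nonempty proper subset $X\subset\{1,\dots,n\}$ if it is preserved by the coordinate projection $v\mapsto v|_X$. This condition is closed and $T$-invariant. If $\dim TW<n-1$, then $W$ is fixed by a non-scalar element of $T$, and so it splits along some $X$. In particular every point of $\partial A$ splits.

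\section{Soliton solutions and their singularities}\label{sec:soliton}

\subsection{The $\tau$-function of a point of the Grassmannian}
Fix real numbers $\kappa_1<\dots<\kappa_n$. Let $\bt=(t_1,t_2,\dots)$ be a real sequence with finitely many nonzero terms, where $(t_1,t_2,t_3)=(x,y,t)$. For $v\in\R^n$ put
\[
f_v(\bt)=\sum_{j=1}^n v_je^{\theta_j(\bt)},\qquad \theta_j(\bt)=\sum_{r\ge1}\kappa_j^rt_r .
\]
The function $\tau_A$ is the Wronskian in $x$ of the $f_v$, as $v$ runs through a basis of $A$. The soliton is $u_A=2\partial_x^2\ln\tau_A$.

A \emph{$d$-slice} is a set of times obtained by fixing $t_{d+1},t_{d+2},\dots$ and letting $t_1,\dots,t_d$ range over $\R$. We write $\R^d$ for the $d$-slice through the origin.

Let $K=\diag(\kappa_1,\dots,\kappa_n)$ and $g(\bt)=\exp(\sum_r t_rK^r)$. By polynomial interpolation, each element of $T$ is a scalar multiple of some $g(\bt)$. So the orbit of $A$ under the whole hierarchy is $TA$.

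\subsection{The type of a singularity}
Let $\cF$ be a $k$-dimensional space of real analytic germs at $x=0$. Its nonzero elements have exactly $k$ different orders of vanishing $s_1>\dots>s_k\ge0$.

\begin{definition}
The \emph{type} of $\cF$ is the partition $\lambda$ with parts $\lambda_i=s_i-(k-i)$. We write $\lambda_A(\bt)$ for the type of the space of functions $x\mapsto f_v(t_1+x,t_2,\dots)$, $v\in A$.
\end{definition}

Note that $\lambda_A(\bt)=\lambda_{g(\bt)A}(0)$. The Wronskian of $\cF$ vanishes to order exactly $|\lambda|$. Hence $|\lambda_A(\bt)|$ is the multiplicity of $\bt$ as a zero of $\tau_A$ in the variable $x$, and $u_A$ is regular at $\bt$ exactly when $\lambda_A(\bt)$ is empty.

The inequality $\lambda_i\ge\mu_i$ says that the derivatives at $0$ of orders less than $\mu_i+k-i$ have rank at most $k-i$ on $\cF$. So $\lambda\supseteq\mu$ is a closed condition on the Taylor coefficients of a basis of $\cF$.

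\begin{example}
The leading term of $\tau_A$ at a point of type $\lambda$ is a multiple of the Schur polynomial of $\lambda$; see \cite[Section 8]{SW}. For $\lambda=(2)$ this is $x^2/2+y$, so two real poles of $u_A$ meet and leave the real $x$-axis as $y$ increases. For $\lambda=(1,1)$ it is $x^2/2-y$, and two real poles are created.
\end{example}

Let $e_0,\dots,e_{n-1}$ be the basis of $\R^n$ dual to the linear forms $v\mapsto\sum_jv_j\kappa_j^i$, $0\le i<n$. Put $F^s=\Span(e_s,\dots,e_{n-1})$ and $F^n=0$. Then $v\in F^s$ if and only if $f_v$ vanishes to order at least $s$ in $x$ at $\bt=0$. The orders of vanishing for a subspace $W$ therefore form the set
\[
S(W)=\{s:\ W\cap F^s\ne W\cap F^{s+1}\}\subset\{0,\dots,n-1\}.
\]
If $\prod_j(z-\kappa_j)=z^n-\sum_{i<n}c_iz^i$, then, with $e_{-1}=0$,
\begin{equation}\label{eq:companion}
Ke_i=e_{i-1}+c_ie_{n-1}.
\end{equation}
Let $\omega_j=\prod_{i\ne j}(\kappa_j-\kappa_i)$, which has sign $(-1)^{n-j}$, and let $\delta=(1/\omega_1,\dots,1/\omega_n)$. Lagrange interpolation gives
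\begin{equation}\label{eq:lagrange}
\sum_j\frac{\kappa_j^r}{\omega_j}=0\quad(0\le r\le n-2),\qquad
F^s=\Big\{\Big(\frac{q(\kappa_j)}{\omega_j}\Big)_j:\ \deg q<n-s\Big\}.
\end{equation}

\subsection{Three lemmas on types}
The following lemmas are classical in substance. The first is Descartes' rule of signs together with its converse, and it settles our problem when all times are free.

\begin{lemma}\label{lem:descartes}
Let $1\le m\le n-k$. Then $\ex(A)\ge m$ if and only if $\lambda_A(\bt)\supseteq(m)$ for some $\bt$.
\end{lemma}

\begin{proof}
Put $N=k+m-1$. It suffices to show that a nonzero vector $v$ has $\var(v)\ge N$ if and only if $Tv$ meets $F^N$. There is a polynomial $q$ of degree $\var(v)$ with $v_jq(\kappa_j)>0$ whenever $v_j\neq0$. So $Tv$ misses $F^N$ if $\var(v)<N$.

Suppose instead that $v$ strictly alternates on a set $X$ of $N+1$ indices. By \eqref{eq:lagrange} applied to these indices, some $w\in F^N$ is supported on $X$ and has the signs of $v$ there. Since a Vandermonde matrix has full rank, some $w'\in F^N$ agrees with $v$ outside $X$. Then $w+\epsilon w'\in Tv$ for small $\epsilon>0$.
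\end{proof}

The second lemma expresses the duality of soliton $\tau$-functions, cf.\ \cite[Section 2]{BPP2}. Let $A^*$ be the orthogonal complement of $A$ for the form $\sum_j\omega_jv_jw_j$. It lies in the $T$-orbit of $\alt(A^\perp)$, so $\ex(A^*)=\ex^*(A)$.

\begin{lemma}\label{lem:dual}
The partition $\lambda_{A^*}(-\bt)$ is the transpose of $\lambda_A(\bt)$.
\end{lemma}

\begin{proof}
Since $(g(\bt)A)^*=g(-\bt)A^*$, we may take $\bt=0$. By \eqref{eq:lagrange} we have $(F^s)^*=F^{n-s}$, so $\dim(A^*\cap F^{n-s})=s-k+\dim(A\cap F^s)$. Thus $n-1-s\in S(A^*)$ if and only if $s\notin S(A)$. On partitions this is transposition.
\end{proof}

The third lemma concerns Darboux transformations \cite{MS}.

\begin{lemma}\label{lem:darboux}
Let $\cF_0\subset\cF$ be an $\ell$-dimensional subspace whose Wronskian is nonzero at $0$. Let $\cL$ be the monic differential operator of order $\ell$ with kernel $\cF_0$. Then $\cL\cF$ and $\cF$ have the same type.
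\end{lemma}

\begin{proof}
The orders of vanishing in $\cF_0$ are $0,\dots,\ell-1$. So $\cF=\cF_0\oplus\cF_1$, where $\cF_1$ consists of the elements of order at least $\ell$. The operator $\cL$ lowers the order of every nonzero element of $\cF_1$ by exactly $\ell$.
\end{proof}

\section{The persistence of singularities}\label{sec:persist}

Throughout this section we fix $1\le m\le n-k$ and put
\[
N=k+m-1,\qquad d=d(k,n,m),\qquad \Sigma=\{W\in Gr_{k,n}:\ W\cap F^N\ne0\}.
\]
Thus $\Sigma$ is the closed set of points whose type contains $(m)$. We work entirely in the basis $e_0,\dots,e_{n-1}$, and take Pl\"ucker coordinates in this basis. The induction requires us to let the coefficients in \eqref{eq:companion} vary. For $c\in\R^n$ define
\[
C_ce_i=e_{i-1}+c_ie_{n-1},\qquad g_c(\bt)=\exp\Big(\sum_rt_rC_c^r\Big).
\]
The matrix $J=C_0$ is the nilpotent shift $e_i\mapsto e_{i-1}$.

\begin{definition}
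A point $W\in\Sigma$ is \emph{persistent} if the following holds for every $c\in\R^n$ and $\eta>0$. For all $(c',W')$ sufficiently close to $(c,W)$, there is a $\bt\in\R^d$ with $|\bt|<\eta$ and $g_{c'}(\bt)W'\in\Sigma$.
\end{definition}

\begin{theorem}\label{th:persist}
Every point of $\Sigma$ is persistent.
\end{theorem}

The flows need not be transversal to $\Sigma$, so this is not a consequence of the implicit function theorem. The proof is given in Section \ref{sec:proofpersist}, after we have studied the case $c=0$.

\subsection{Local coordinates}
Fix a $k$-element set $S\subset\{0,\dots,n-1\}$ with $\max S\ge N$. Let $\lambda$ be the corresponding partition, and let $W_S=\Span(e_s:s\in S)$. A point $W$ with $\Delta_S(W)\ne0$ has a unique basis
\[
w_s=e_s+\sum_{j\notin S}z_{js}e_j\qquad(s\in S),
\]
and the $z_{js}$ are coordinates on this chart. Write $z^-$ for the coordinates with $j<s$, and $z^+$ for those with $j>s$. The points with $S(W)=S$ are exactly the points of the chart with $z^-=0$.

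Let $\cC_S$ be the opposite Schubert cell $\{z^+=0\}$. It is preserved by every $g_0(\bt)$. On its closure, $\Delta_I$ vanishes unless $I\preceq S$ in the componentwise order. On the other hand, $S(W)$ is the componentwise smallest $I$ with $\Delta_I(W)\neq0$. It follows that
\begin{equation}\label{eq:smaller}
\text{every point of $\overline{\cC_S}\setminus\{W_S\}$ has a type strictly contained in $\lambda$.}
\end{equation}

Let
\[
\cH=\{s-j:\ s\in S,\ j\notin S,\ 0\le j<s\},\qquad h=\max\cH.
\]
This is the set of hook lengths of $\lambda$. It contains $1$, because $\lambda$ is not empty. For each $r\in\cH$ choose one pair $(j,s)$ with $s-j=r$, and put $\zeta_r=z_{js}$.

\begin{lemma}\label{lem:coordinates}
\begin{enumerate}
\item If $t_r=0$ for all $r\in\cH$, then $g_0(\bt)W_S=W_S$. Otherwise $\zeta_r(g_0(\bt)W_S)=t_r$ for the smallest $r\in\cH$ with $t_r\ne0$.
\item Suppose that $S(W)=S$ and $(c_\nu,W_\nu)\to(c,W)$. Then there are $\bt_\nu\to0$ in $\R^d$ such that, for large $\nu$, we have $\zeta_r(g_{c_\nu}(\bt_\nu)W_\nu)=0$ for all $r\in\cH$ with $r\le d$.
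\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $q\notin\cH$ then $J^qW_S\subset W_S$, so we may set $t_q=0$. This gives the first claim. For the second, let $\zeta_r=z_{js}$. The vector $g_0(\bt)e_s$ is now $e_s+t_re_j$ plus terms of index less than $j$. To pass from it to $w_s$ we subtract multiples of vectors $w_{s'}$ with $s'<j$. These have no $e_j$-component, because $z^+=0$.

(2) Let $\zeta_r=z_{js}$ and $C=C_c$. The derivative of $\zeta_r(g_c(\bt)W)$ in $t_q$ at $\bt=0$ is the $e_j$-component of
\[
C^qw_s-\sum_{s'\in S}(C^qw_s)_{s'}\,w_{s'}.
\]
Suppose that $q\le r$. Since $w_s\in e_s+F^{s+1}$, we have $C^qw_s\in e_{s-q}+F^{s-q+1}$. So only indices $s'>j$ contribute to the sum, and for them $w_{s'}\in F^{j+1}$. The derivative is therefore $0$ for $q<r$ and $1$ for $q=r$. Thus the Jacobian matrix indexed by $q,r\in\cH\cap[1,d]$ is unitriangular, and the implicit function theorem applies.
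\end{proof}

\subsection{The nilpotent flows}
The value of $d$ enters the proof only through the next lemma.

\begin{lemma}\label{lem:hooks}
Suppose that $h>d$. Then there are $\bt^+,\bt^-\in\R^{n-1}$ with $t_h^+\ge0\ge t_h^-$ and $g_0(\bt^\pm)W_S\in\Sigma\setminus\{W_S\}$.
\end{lemma}

\begin{proof}
Let $s=\max S$ and $a=s-N=\lambda_1-m\ge0$. The set $\Gamma=\{1\le r\le s:\ s-r\notin S\}$ has $\lambda_1$ elements, and its largest element is $h$. Hence
\begin{equation}\label{eq:hbound}
h\le k+m-1+a\qquad\text{and}\qquad h\le n-1 .
\end{equation}

Let $P$ and $Q$ be real polynomials with $P(0)=Q(0)=1$, $\deg P\le a$ and $Q(J)e_s\in W_S$. Let $t_r$ be the coefficient of $z^r$ in $\ln(P(z)/Q(z))$, for $r<n$. Then $g_0(\bt)=P(J)Q(J)^{-1}$ sends $Q(J)e_s$ to the nonzero vector $P(J)e_s\in F^N$. So $g_0(\bt)W_S\in\Sigma$. By Lemma \ref{lem:coordinates}(1), this point differs from $W_S$ as soon as $t_r\ne0$ for some $r\in\cH$.

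We first make the following observation:
\begin{itemize}
\item[($*$)] If $h\ge2\lambda_1$, there is such a point different from $W_S$ with $t_h\ge0$. If $h>2\lambda_1$, there is one with $t_h=0$.
\end{itemize}
Indeed, the sets $\{r,h-r\}$ with $h/2\le r<h$ are disjoint, and at most $\lambda_1-1$ of them meet $\Gamma$. There are $\lfloor h/2\rfloor$ of them, and $\lfloor(h-1)/2\rfloor$ have $r>h/2$. So if $h\geq 2\lambda_1$ one of them misses $\Gamma$, and if $h>2\lambda_1$ we can choose it with $r>h/2$. Take $P=1$ and $Q=1+z^r$, which is allowed since $r\notin\Gamma$. We have $r\in\cH$, because $s-(h-r)\in S$ and $s-h\notin S$. Moreover $t_r=-1$, while $t_h=1/2$ if $r=h/2$ and $t_h=0$ if $r>h/2$. This proves ($*$).

\emph{Case $a=0$.} By \eqref{eq:hbound}, $h$ is at most each of the last two numbers in \eqref{eq:d}. So $h>d$ forces $h>2m=2\lambda_1$, and ($*$) provides $\bt^+=\bt^-$.

\emph{Case $a=1$.} The choice $P=1-z$, $Q=1$ has $t_1\ne0$ and $t_h=-1/h$, which gives $\bt^-$. If $h$ is odd, then $P=1+z$, $Q=1$ gives $\bt^+$. If $h$ is even, then \eqref{eq:hbound} again bounds $h$ by the last two numbers in \eqref{eq:d}. So $h>2m$, hence $h\ge2m+2=2\lambda_1$, and ($*$) gives $\bt^+$.

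\emph{Case $a\ge2$.} Put $\alpha=\pi/(2h)$, and take $P=1-2z\cos\alpha+z^2$ and $Q=1$. Then $t_r=-2\cos(r\alpha)/r$. So $t_h=0$, while $t_1\ne0$ because $h>d\ge1$. This gives $\bt^+=\bt^-$.
\end{proof}

Put $H=g_0(\R^d)$. We will use the Chevalley--Rosenlicht theorem: the orbits of a connected Lie group acting by unipotent linear maps on a finite-dimensional real vector space are closed \cite[Section 3.1]{CG}. The map $W\mapsto\bigwedge_{s\in S}w_s$ embeds $\cC_S$ in $\bigwedge^k\R^n$ and commutes with $H$. Hence the orbits of $H$ in $\cC_S$ are closed in $\cC_S$.

\begin{proposition}\label{prop:nilpotent}
Assume that every point of $\Sigma$ whose type is strictly contained in $\lambda$ is persistent. Then $HU$ meets $\Sigma$ for every $U\in\cC_S$.
\end{proposition}

\begin{proof}
For $\bt\in\R^{n-1}$ write $O_\bt=Hg_0(\bt)U$, and define
\[
\cB=\{\bt:\ O_\bt\cap\Sigma=\emptyset\},\qquad \cE=\{\bt:\ W_S\in O_\bt\}.
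\]
We will show that $\cB$ is empty. By \eqref{eq:smaller}, all points of $\Sigma\cap\overline{\cC_S}$ other than $W_S$ are persistent. Therefore
\begin{equation}\label{eq:notlimit}
\text{if $O_\bt$ meets $\Sigma\setminus\{W_S\}$, then $\bt\notin\overline{\cB}$.}
\end{equation}
In particular $\overline{\cB}\setminus\cB\subset\cE$.

Next we claim that $\cB$ is open. Let $\bt\in\cB$, and consider the closure $\overline{O_\bt}$ in $Gr_{k,n}$. It does not contain $W_S$, because $O_\bt$ is closed in $\cC_S$ and $W_S\in\Sigma$. It contains no other point of $\Sigma$ either. Such a point would be persistent, so $H$ would move nearby points of $O_\bt$ into $\Sigma$. Thus the compact set $\overline{O_\bt}$ misses the closed set $\Sigma$. The same is then true of $g_0(\bt')\overline{O_\bt}=\overline{O_{\bt+\bt'}}$ for all small $\bt'$, which proves the claim.

It follows that a connected set disjoint from $\cE$ is either contained in $\cB$ or disjoint from $\cB$.

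Suppose that $\cE$ is empty, and let $s=\max S$. The basis vector $w_s$ of $U$ equals $Q(J)e_s$ for a polynomial $Q$ with $Q(0)=1$. Choose $\bt$ with $g_0(\bt)=Q(J)^{-1}$. Then $g_0(\bt)U$ contains $e_s\in F^N$, so $\bt\notin\cB$. Since $\R^{n-1}$ is connected, $\cB$ is empty.

Suppose that $\cE$ is not empty. After a translation of $\R^{n-1}$ we may assume that $U=W_S$. If $h\le d$, then Lemma \ref{lem:coordinates}(1) shows that every $O_\bt$ contains $W_S$, and we are done. If $h>d$, the same lemma shows that $\cE\subset\{t_h=0\}$. By Lemma \ref{lem:hooks} and \eqref{eq:notlimit}, the points $\bt^+$ and $\bt^-$ have neighborhoods disjoint from $\cB$. So each of the half-spaces $\{t_h>0\}$ and $\{t_h<0\}$ contains a point outside $\cB$, and is therefore disjoint from $\cB$. The open set $\cB$ now lies in a hyperplane, so it is empty.
\end{proof}

\subsection{The proof of Theorem \ref{th:persist}}\label{sec:proofpersist}
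For $\rho>0$ define
\[
D_\rho e_i=\rho^ie_i,\qquad \rho\cdot\bt=(\rho^rt_r)_r,\qquad \rho*c=(\rho^{n-i}c_i)_i .
\]
Then $D_\rho$ preserves $\Sigma$ and multiplies $z_{js}$ by $\rho^{j-s}$. Also $D_\rho C_cD_\rho^{-1}=\rho^{-1}C_{\rho*c}$, so that
\begin{equation}\label{eq:scaling}
D_\rho\,g_c(\rho\cdot\bt)=g_{\rho*c}(\bt)\,D_\rho .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:persist}]
Let $W\in\Sigma$ have type $\lambda$, and put $S=S(W)$. By induction on $|\lambda|$ we may assume the hypothesis of Proposition \ref{prop:nilpotent}, which is vacuous for $\lambda=(m)$.

Suppose that $W$ is not persistent. Then there are $\eta>0$ and $(c_\nu,W_\nu)\to(c,W)$ with
\begin{equation}\label{eq:contra}
g_{c_\nu}(\bt)W_\nu\notin\Sigma\qquad\text{for all $\bt\in\R^d$ with $|\bt|<\eta$.}
\end{equation}
By Lemma \ref{lem:coordinates}(2), after halving $\eta$ we may assume that $\zeta_r(W_\nu)=0$ for all $r\in\cH$ with $r\le d$. Since $W_\nu\notin\Sigma$, we have $z^-(W_\nu)\ne0$. The numbers
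\[
\rho_\nu=\max_{j<s}|z_{js}(W_\nu)|^{1/(s-j)}
\]
are thus positive, and they tend to $0$ because $z^-(W)=0$.

Put $U_\nu=D_{\rho_\nu}W_\nu$. The largest absolute value among the coordinates $z^-(U_\nu)$ is $1$, and $z^+(U_\nu)\to0$. Along a subsequence, $U_\nu$ therefore converges to a point $U\in\cC_S\setminus\{W_S\}$, with $\zeta_r(U)=0$ for all $r\in\cH$, $r\le d$. Lemma \ref{lem:coordinates}(1) shows that $U\notin HW_S$.

By Proposition \ref{prop:nilpotent}, there is a $\bt\in\R^d$ with $g_0(\bt)U\in\Sigma$. This point is not $W_S$, so it is persistent by \eqref{eq:smaller} and the inductive hypothesis. Now $\rho_\nu*c_\nu\to0$ and $g_{\rho_\nu*c_\nu}(\bt)U_\nu\to g_0(\bt)U$. Hence for large $\nu$ there are $\bt_\nu\in\R^d$ with $|\bt_\nu-\bt|<1$ and $g_{\rho_\nu*c_\nu}(\bt_\nu)U_\nu\in\Sigma$. By \eqref{eq:scaling} this means that $g_{c_\nu}(\rho_\nu\cdot\bt_\nu)W_\nu\in\Sigma$. As $\rho_\nu\cdot\bt_\nu\to0$, this contradicts \eqref{eq:contra}.
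\end{proof}

\section{The regularity problem for rows and columns}\label{sec:main}

We can now state the main theorem. Recall the number $d(k,n,m)\le 2m$ from \eqref{eq:d}.

\begin{theorem}\label{th:main}
Fix any real numbers $\kappa_1<\dots<\kappa_n$. Let $1\le m\le n-k$ and $d=d(k,n,m)$. For every $A\in Gr_{k,n}$ the following are equivalent:
\begin{itemize}
\item[(a)] $\ex(A)\ge m$;
\item[(b)] $\lambda_A(\bt)\supseteq(m)$ for some $\bt$;
\item[(c)] every $d$-slice contains a point $\bt$ with $\lambda_A(\bt)\supseteq(m)$.
\end{itemize}
The number $d$ is optimal: there are an $A\in Gr_{k,n}$ with $\ex(A)\ge m$ and a $(d-1)$-slice containing no such point.

For $1\le m\le k$, the same statements hold for the column $(1^m)$, with $\ex^*(A)$ in place of $\ex(A)$ and with $d=d(n-k,n,m)$.
\end{theorem}

The statements about columns follow from those about rows by Lemma \ref{lem:dual}. We prove the equivalence in Section \ref{sec:equiv} and the optimality in Section \ref{sec:optimal}.

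\subsection{The proof of the equivalence}\label{sec:equiv}
Lemma \ref{lem:descartes} shows that (a) and (b) are equivalent, and (c) clearly implies (b). To prove that (b) implies (c), consider
\[
\cG=\{W\in Gr_{k,n}:\ g(\bt)W\notin\Sigma\text{ for all }\bt\in\R^d\}.
\]
By \eqref{eq:companion} and Theorem \ref{th:persist}, the complement of $\cG$ is open. So $\cG$ is a compact set which misses the closed set $\Sigma$. Hence $\gamma\cG$ misses $\Sigma$ for all $\gamma$ in a neighborhood of the identity of $T$. As $T$ is commutative, $\gamma\cG$ is stable under $g(\R^d)$, and therefore $\gamma\cG\subset\cG$. Every element of $T$ is a power of such a $\gamma$, so $\cG$ is stable under $T$.

If (c) fails, then $TA$ contains a point of $\cG$. Thus $TA\subset\cG$, so $TA$ misses $\Sigma$ and (b) fails. \qed

\subsection{The proof of optimality}\label{sec:optimal}
Put $k'=\min\{k,m+1\}$ and $n'=d+1$. If $k\ge m+1$ then $d=2m$. If $k\le m$ then either $d=k+m-1$, or $d=k+m$ is even. So we are in one of two cases:
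\begin{itemize}
\item[(A)] $n'=k'+m$ and $2k'\le n'+1$;
\item[(B)] $n'=k'+m+1$ is odd, $k'=k$, and $2k'\le n'-1$.
\end{itemize}
In both cases $n'+k-k'\le n$.

It suffices to find an example $A'\in Gr_{k',n'}$ for the parameters $\kappa_1,\dots,\kappa_{n'}$. Indeed, let $R$ be the monic polynomial whose roots are the last $k-k'$ of the $\kappa_j$. Let $A$ be spanned by the last $k-k'$ coordinate vectors of $\R^n$, together with the vectors $(v_j/R(\kappa_j))_{j\le n'}$ for $v\in A'$, extended by zeros. Lemma \ref{lem:darboux} with $\cL=R(\partial_x)$ gives $\lambda_A(\bt)=\lambda_{A'}(\bt)$ for all $\bt$, and then $\ex(A)\ge m$ by Lemma \ref{lem:descartes}. So we assume from now on that $(k,n)=(k',n')$.

Let $X$ be the set of odd indices in case (A), and the set of even indices in case (B). Let $Y$ be its complement, and let $\sigma=\pm1$ be the common sign of the $\omega_j$ with $j\in Y$. The space
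\[
V=\Big\{v\in\R^n:\ v_j=-\sum_{i\in X}v_i\ \text{ for all }j\in Y\Big\}
\]
has dimension $|X|\ge k$, and it contains a strictly alternating vector. Choose a $k$-dimensional subspace $A_0\subset V$ containing this vector. Then $\ex(A_0)=n-k\ge m$.

For a vector $v$ without zero entries, and likewise for a diagonal matrix, put
\[
\Phi(v)=\sigma\sum_j\frac{\ln|v_j|}{\omega_j}.
\]
By \eqref{eq:lagrange}, $\Phi(v)$ is unchanged when $v$ is multiplied by a nonzero scalar, or by $g(\bt)$ with $\bt\in\R^{d-1}=\R^{n-2}$. A strictly alternating $v\in V$ can be scaled so that $|v_j|=1$ on $Y$, and then $|v_i|\le1$ on $X$. Hence $\Phi(v)\ge0$ for every such $v$.

Choose $\gamma\in T$ with $\Phi(\gamma)>\Phi(\delta)$, and put $A=\gamma A_0$. Suppose that $\lambda_A(\bt)\supseteq(m)$ for some $\bt\in\R^{d-1}$. Then $w=g(\bt)\gamma v$ lies in $F^{k+m-1}$ for some nonzero $v\in V$. We claim that $w$ is strictly alternating and that $\Phi(w)\le\Phi(\delta)$.

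In case (A), \eqref{eq:lagrange} shows that $w$ is a multiple of $\delta$, so the claim is clear. In case (B) we have $\sigma=1$ and $w_j=q(\kappa_j)/\omega_j$, where $q\ne0$ and $\deg q\le1$. Since $v_1=v_n$ and $\omega_1,\omega_n>0$, the numbers $q(\kappa_1)$ and $q(\kappa_n)$ have the same sign, and they cannot both vanish. So $q$ has no zero in $[\kappa_1,\kappa_n]$, and $w$ is strictly alternating. The difference $\Phi(w)-\Phi(\delta)$ is the divided difference of $\ln|q|$ at $\kappa_1,\dots,\kappa_n$. It is at most $0$, because $n-1$ is even and $(\ln|q|)^{(n-1)}\le0$ on that interval. This proves the claim.

But now $v$ is strictly alternating, so $\Phi(w)=\Phi(\gamma)+\Phi(v)>\Phi(\delta)$. This contradiction completes the proof of Theorem \ref{th:main}. \qed

\subsection{Regularity at one time, and collisions of poles}
Taking $m=1$ and using Theorem \ref{th:GK}, we obtain the theorem of Kodama and Williams under a weaker hypothesis.

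\begin{corollary}
Let $\kappa_1<\dots<\kappa_n$ be arbitrary, and let $A\in Gr_{k,n}$ and $t_0\in\R$. Then $u_A(x,y,t_0)$ is regular on the $xy$-plane if and only if $A\in(Gr_{k,n})_{\ge0}$.
\end{corollary}

A partition has size at least $2$ exactly when it contains $(2)$ or $(1,1)$. So the case $m=2$ gives the following.

\begin{corollary}\label{cor:collision}
Fix any values of $t_5,t_6,\dots$. The real zeros of $\tau_A$ in $x$ are simple for all $(y,t,t_4)\in\R^3$ if and only if $\ex(A)\le1$ and $\ex^*(A)\le1$.
\end{corollary}

\begin{example}\label{ex:collision}
The time $t_4$ cannot be omitted from Corollary \ref{cor:collision}. Take $\kappa=(-2,-1,0,1,2)$, and let $A\in Gr_{2,5}$ be the row span of
\[
\begin{pmatrix}1&-1&1&0&1\\1&0&1&-1&1\end{pmatrix}.
\]
This is the space $V$ of case (B) for $k=m=2$, and $\ex(A)=3$. Here $\delta=\frac1{24}(1,-4,6,-4,1)$, so $24\,\Phi(\delta)=\ln(6^6/4^8)<0$. We may thus take $\gamma=1$ in Section \ref{sec:optimal}, and no type containing $(2)$ occurs for $\bt\in\R^3$.

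If a type containing $(1,1)$ occurred at $\bt\in\R^3$, then all the $f_v$ would vanish there. The positive vector $w=(e^{\theta_j(\bt)})_j$ would satisfy $w_2=w_4=w_1+w_3+w_5$, which gives $\Phi(w)<0$. But $\Phi(w)=0$ by \eqref{eq:lagrange}. So the real poles of $u_A(x,y,t)$ never collide, although collisions do occur under the fourth flow.
\end{example}

\section{The remaining types of singularities}\label{sec:other}

In this section we show that Theorem \ref{th:main} covers every partition for which such a theorem can hold.

\begin{definition}
A set $\cP$ of partitions is \emph{decided by $d$ flows} if the following holds for all $k$, $n$, $\kappa$ and $A\in Gr_{k,n}$. If $\lambda_A(\bt)\in\cP$ for some $\bt$, then every $d$-slice contains such a $\bt$.
\end{definition}

By Theorem \ref{th:main}, the set $\{\lambda\supseteq\mu\}$ is decided by $2m$ flows, and by no fewer, when $\mu$ is $(m)$ or $(1^m)$. By Corollary \ref{cor:collision} and Example \ref{ex:collision}, the set $\{|\lambda|\ge2\}$ is decided by four flows and by no fewer.

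\begin{theorem}\label{th:other}
Let $\cP=\{\lambda\supseteq\mu\}$, where the nonempty partition $\mu$ is neither a row nor a column, or let $\cP=\{|\lambda|\ge M\}$, where $M\ge3$. Then $\cP$ is not decided by any finite number of flows. Moreover, there is an $A$ for which the existence of a $\bt$ with $\lambda_A(\bt)\in\cP$ depends on the choice of $\kappa_1<\dots<\kappa_n$.
\end{theorem}

The idea is to adjoin many line-solitons of small amplitude, in such a way that a singularity with type in $\cP$ appears only when more and more of them act together.

In this section the parameters $\kappa_j$ are distinct but need not be increasing, which amounts to permuting the coordinates of $\R^n$. Let $\Omega(\kappa)$ be the set of $W$ with $\lambda_W(0)\in\cP$, where the type is computed using $\kappa$. The condition $W\in\Omega(\kappa)$ is closed in the pair $(W,\kappa)$.

\subsection{Fragile pairs}

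\begin{definition}
A pair $(A,\kappa)$ is \emph{fragile} if $TA$ meets $\Omega(\kappa)$, the boundary $\partial A$ does not, and there are $\kappa'$ arbitrarily close to $\kappa$ with $\overline{TA}\cap\Omega(\kappa')=\emptyset$.
\end{definition}

\begin{lemma}\label{lem:path}
Suppose that $\overline{TA}$ meets $\Omega(\kappa)$ at one end of a continuous path of parameters $\kappa$, but not at the other end. Then $(W,\kappa^*)$ is fragile for some $\kappa^*$ on the path and some $W\in\overline{TA}\cap\Omega(\kappa^*)$.
\end{lemma}

\begin{proof}
Since $\overline{TA}$ is compact, the points of the path at which it meets $\Omega$ form a closed set. Let $\kappa^*$ be a boundary point of this set, and choose $W\in\overline{TA}\cap\Omega(\kappa^*)$ with $\dim TW$ minimal. Then $\partial W$ misses $\Omega(\kappa^*)$ by Section \ref{sec:torus}, and the last condition holds because $\overline{TW}\subset\overline{TA}$.
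\end{proof}

\subsection{Adding small line-solitons}
Fix $\kappa$. Let $a_1,\dots,a_L$ be distinct real numbers different from the $\kappa_j$, and let $\beta_1,\dots,\beta_L>0$. For $A\in Gr_{k,n}$ put
\[
\widetilde A=A\oplus\R(1,1)\oplus\dots\oplus\R(1,1)\in Gr_{k+L,\,n+2L}.
\]
For $\kappa'$ near $\kappa$ and small $\epsilon>0$ we use the parameters
\[
[\kappa',\epsilon]=(\kappa',\ a_1,\ a_1+\epsilon\beta_1,\ \dots,\ a_L,\ a_L+\epsilon\beta_L).
\]
The closure of the torus orbit of $\widetilde A$ is $\overline{TA}\times[0,1]^L$. Here the point $(W,p)$ corresponds to the space $\cF(W,p;\kappa',\epsilon)$ spanned by the functions $\sum_jw_je^{\kappa_j'x}$ with $w\in W$, together with
\[
\varphi_b=e^{a_bx}\big(1-p_b+p_be^{\epsilon\beta_bx}\big)\qquad(1\le b\le L).
\]
This space has dimension $k+L$ also when $\epsilon=0$.

\begin{lemma}\label{lem:small}
One can choose the $a_b$ and $\beta_b$, a neighborhood $\cO$ of $\kappa$, and $\epsilon_1>0$ so that the following hold for $\kappa'\in\cO$ and $0\le\epsilon\le\epsilon_1$.
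\begin{enumerate}
\item If $\epsilon=0$ or $p\in\{0,1\}^L$, then for some $\gamma\in T$ the type of $\cF(W,p;\kappa',\epsilon)$ is the type of $\gamma W$ for the parameters $\kappa'$.
\item Let $Z\subset Gr_{k,n}$ be compact, stable under $T$, and disjoint from $\Omega(\kappa^0)$, where $\kappa^0\in\cO$. If $(\kappa',\epsilon)$ is close enough to $(\kappa^0,0)$ and $\epsilon>0$, then $Z\times[0,1]^L$ misses $\Omega([\kappa',\epsilon])$.
\item Fix $\epsilon>0$. If $\kappa'$ is close enough to $\kappa$, and $B\in\mathrm{GL}_n(\R)$ is close enough to the identity, then there are $p\in(0,1)^L$ and $\gamma\in T$ with the following property. For every $W$, the type of $\cF(\gamma W,p;\kappa',\epsilon)$ is the type of $BW$ for the parameters $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta>0$ and $a\notin\{\kappa_1,\dots,\kappa_n\}$, consider the vector
\[
\xi(a,\beta)=\Big(\frac{\beta^{i+1}}{a-\kappa_j}\Big)_{1\le i<n,\ 1\le j\le n}\in\R^{n(n-1)}.
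\]
Suppose that a linear form with coefficients $\ell_{ij}$ is non-negative on all these vectors. Letting $a$ tend to $\kappa_j$ from either side shows that $\sum_i\ell_{ij}\beta^{i+1}=0$ for all $\beta>0$, so the form is zero. Hence the convex cone generated by these vectors is the whole space, and finitely many vectors $\xi(a_b,\beta_b)$ already generate it. This property survives a small perturbation, so we may take the $a_b$ distinct. By adding further pairs, we arrange that an even number of the $a_b$ lie to the right of each $\kappa_j$. Then $R(z)=\prod_b(z-a_b)$ is positive at every $\kappa_j$. Take $\cO$ and $\epsilon_1$ so small that the points $\kappa_j'$ and the intervals $[a_b,a_b+\epsilon_1\beta_b]$ stay pairwise disjoint and in the same order.

(1) In this case $\varphi_b=e^{a_b'x}$ with $a_b'\in\{a_b,a_b+\epsilon\beta_b\}$. Apply Lemma \ref{lem:darboux} with $\cL=\prod_b(\partial_x-a_b')$. This operator multiplies each $e^{\kappa_j'x}$ by a positive number.

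(2) By (1), none of the spaces $\cF(W,p;\kappa^0,0)$ with $W\in Z$ has its type in $\cP$. Having type in $\cP$ is a closed condition, and $Z\times[0,1]^L$ is compact.

(3) For $p$ near $0$ in $\R^L$, the Wronskian of the $\varphi_b$ is nonzero at $x=0$. Let $\cL_p$ be the monic operator of order $L$ which annihilates them, and put $\psi_j=\cL_pe^{\kappa_j'x}$. At $p=0$ we have $\psi_j=R(\kappa_j')e^{\kappa_j'x}$. So $\psi_j(0)>0$ for $(\kappa',p)$ near $(\kappa,0)$, and there we have a smooth map
\[
\Psi(\kappa',p)=\big((\ln\psi_j)^{(i)}(0)\big)_{1\le i<n,\ 1\le j\le n}.
\]

We compute its derivative in $p_b$ at $(\kappa,0)$. Put $R_b(z)=R(z)/(z-a_b)$. If all coordinates of $p$ other than $p_b$ vanish, then $\cL_p=(\partial_x-\phi'/\phi)R_b(\partial_x)$, where $\phi=R_b(\partial_x)\varphi_b$. Also
\[
\frac{\phi'}{\phi}=a_b+p_b\,\sigma_b\,\epsilon\beta_b\,e^{\epsilon\beta_bx}+O(p_b^2),\qquad
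\sigma_b=\frac{R_b(a_b+\epsilon\beta_b)}{R_b(a_b)}>0 .
\]
Since $\psi_j=R_b(\kappa_j)(\kappa_j-\phi'/\phi)e^{\kappa_jx}$, we obtain
\[
\frac{\partial\Psi_{ij}}{\partial p_b}(\kappa,0)=\sigma_b\,\epsilon^{i+1}\,\frac{\beta_b^{i+1}}{a_b-\kappa_j}.
\]
By our choice of the pairs $(a_b,\beta_b)$, these $L$ vectors generate $\R^{n(n-1)}$ as a convex cone. So $\Psi(\kappa,\cdot)$ is a submersion at $0$, and the kernel of its derivative contains a vector with positive entries. Moving inside the level set in this direction, we find a small $p^*\in(0,1)^L$ with $\Psi(\kappa,p^*)=\Psi(\kappa,0)$, at which $\Psi(\kappa,\cdot)$ is still a submersion.

Let $\chi_j=\sum_iB_{ij}e^{\kappa_ix}$. For $B$ near the identity we have $\chi_j(0)>0$, and the array $((\ln\chi_j)^{(i)}(0))$ is near $\Psi(\kappa,0)$. By the implicit function theorem at $(\kappa,p^*)$, for $\kappa'$ near $\kappa$ this array equals $\Psi(\kappa',p)$ for some $p$ near $p^*$. Put $\gamma_j=\chi_j(0)/\psi_j(0)>0$. Then $\gamma_j\psi_j=\chi_j+O(x^n)$, and so
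\[
\cL_p\sum_j\gamma_jw_je^{\kappa_j'x}=\sum_i(Bw)_ie^{\kappa_ix}+O(x^n).
\]
For $w\ne0$ the sum on the right vanishes to order less than $n$. The claim now follows from Lemma \ref{lem:darboux}.
\end{proof}

\subsection{The proof of Theorem \ref{th:other}}

\begin{lemma}\label{lem:seed}
There is a fragile pair.
\end{lemma}

\begin{proof}
If $\cP=\{|\lambda|\ge M\}$, put $\mu=(\lceil M/2\rceil,\lfloor M/2\rfloor)$. In either case, let $k$ be the number of parts of $\mu$ and let $n=k+\mu_1$. Then $k\ge2$ and $n-k\ge2$. A partition inside the $k\times(n-k)$ rectangle lies in $\cP$ exactly when it contains $\mu$. So $\Omega(\kappa)\subset Gr_{k,n}$ is a nonempty Schubert variety of codimension $|\mu|$.

The conditions $\lambda_1=n-k$ and $\lambda_k\ge1$ show that each $W\in\Omega(\kappa)$ satisfies
\begin{equation}\label{eq:hookcondition}
\delta\in W\subset\Big\{v:\ \sum_jv_j=0\Big\}.
\end{equation}
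If $\mu$ is a hook, then \eqref{eq:hookcondition} is equivalent to $W\in\Omega(\kappa)$. If $W\in\Omega(\kappa)$ splits along $X$, then $\delta|_X\in W$, and hence
\begin{equation}\label{eq:split}
\sum_{j\in X}\frac1{\omega_j}=0 .
\end{equation}
The left side is a rational function of $\kappa$ with a pole along $\kappa_i=\kappa_j$ for $i\in X$, $j\notin X$. So for generic $\kappa$, equation \eqref{eq:split} fails for every $X$.

\emph{Suppose that $\mu$ is a hook.} Take $X=\{2,3\}$. For increasing $\kappa$, equation \eqref{eq:split} says that $\prod_{j\notin X}(z-\kappa_j)$ has equal values at $\kappa_2$ and $\kappa_3$. This can be arranged, since the polynomial vanishes at $\kappa_1$ and $\kappa_4$. As $1\le k-1\le n-3$, there is a $(k-1)$-dimensional space $A_1$ which contains $\delta-\delta|_X$ and consists of vectors with sum zero that vanish on $X$. Then $A=\R\,\delta|_X\oplus A_1$ lies in $\Omega(\kappa)$. Every point of $\overline{TA}$ splits along $X$, so $\overline{TA}$ misses $\Omega(\kappa')$ for generic increasing $\kappa'$. Now apply Lemma \ref{lem:path}.

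\emph{Suppose that $\mu$ is not a hook.} Take $\kappa$ generic. Since $|\mu|>n-1$, the set $T\,\Omega(\kappa)$ has dimension less than $k(n-k)$. Choose $A_0\in\Omega(\kappa)$. Then choose $B$ so that $A=B^{-1}A_0\notin T\,\Omega(\kappa)$, and so close to the identity that Lemma \ref{lem:small}(3) applies with $\kappa'=\kappa$ and $\epsilon=\epsilon_1$. The points of $\partial A$ split, so all of $\overline{TA}$ misses $\Omega(\kappa)$. By Lemma \ref{lem:small}(3) and (2), the set $\overline{TA}\times[0,1]^L$ meets $\Omega([\kappa,\epsilon])$ for $\epsilon=\epsilon_1$, but not for small $\epsilon>0$. Now apply Lemma \ref{lem:path} to $\widetilde A$.
\end{proof}

\begin{lemma}\label{lem:step}
If $(A,\kappa)$ is fragile, then there is a fragile pair whose torus orbit has dimension greater than $\dim TA$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:small} at $\kappa$. Using part (2) with $Z=\partial A$, shrink $\cO$ and $\epsilon_1$ so that $\partial A\times[0,1]^L$ misses $\Omega([\kappa',\epsilon])$ for all $\kappa'\in\cO$ and $0<\epsilon\le\epsilon_1$. By fragility we can choose $\kappa'\in\cO$ with $\overline{TA}\cap\Omega(\kappa')=\emptyset$, so close to $\kappa$ that part (3) applies with $B=1$ and $\epsilon=\epsilon_1$.

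Since $TA$ meets $\Omega(\kappa)$, part (3) shows that $\overline{TA}\times[0,1]^L$ meets $\Omega([\kappa',\epsilon_1])$. By part (2), it misses $\Omega([\kappa',\epsilon])$ for small $\epsilon>0$. Lemma \ref{lem:path} gives a fragile pair $((W,p),[\kappa',\epsilon^*])$ with $0<\epsilon^*\le\epsilon_1$ and $(W,p)\in\Omega([\kappa',\epsilon^*])$.

Our choice of $\cO$ and $\epsilon_1$ forces $W\in TA$. Part (1) and our choice of $\kappa'$ force $p\notin\{0,1\}^L$. So the orbit of $(W,p)$ has dimension $\dim TA+\#\{b:0<p_b<1\}>\dim TA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:other}]
The last assertion follows from Lemma \ref{lem:seed}. Now let $d$ be any positive integer. By Lemmas \ref{lem:seed} and \ref{lem:step}, there is a fragile pair $(A,\kappa)$ with $\dim TA>d$. The set $TA\cap\Omega(\kappa)=\overline{TA}\cap\Omega(\kappa)$ is a nonempty compact subset of the affine space $TA$. The orbits of the first $d$ flows are parallel affine subspaces of dimension at most $d$, so one of them misses this compact set. Thus $\lambda_A(\bt)\in\cP$ for some $\bt$, but some $d$-slice contains no such $\bt$.
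\end{proof}

\end{document}
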